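\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Od}{\mathcal{O}_d}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\UHF}{\mathrm{UHF}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\dist}{dist}

\title[Homogeneity of the pure state space by convexity]
{Homogeneity of the pure state space of the Cuntz algebra by a convexity
argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bratteli and Kishimoto that any two
gauge-invariant pure states of the Cuntz algebra $\Od$ are conjugate under an
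automorphism. It rests on Kadison's transitivity theorem and the Hahn--Banach
theorem, and it works for arbitrary pure states of any unital simple separable
C*-algebra. For gauge-invariant states it also yields an automorphism
commuting with the gauge action.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a unital simple separable C*-algebra, and let $P(A)$ be its set of
pure states with the weak* topology. One calls $P(A)$ homogeneous if $\Aut(A)$
acts transitively on it. Homogeneity was established for UHF algebras by
Powers \cite{Pow67} and for simple AF algebras by Bratteli \cite{Bra72}.

For $2\le d<\infty$, the Cuntz algebra $\Od$ is generated by isometries
$s_1,\ldots,s_d$ with $\sum_is_is_i^*=1$, and it is simple \cite{Cun77}. The
formula $\tau_z(s_i)=zs_i$ defines the gauge action of $\T$, whose fixed points
form a UHF algebra, denoted $\UHF_d$. Bratteli and Kishimoto
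\cite[Theorem~6]{BK00} proved that any two $\tau$-invariant pure states of
$\Od$ are conjugate. Their argument combines Powers' theorem with approximate
tensor factorizations of the two states, an auxiliary third state, and
projections of Rohlin type. The purpose of this note is to give a simpler
proof. Theorem~\ref{main} and Proposition~\ref{gauge} below give, respectively,
the two assertions of the following statement.

\begin{corollary}\label{cuntz}
For any pure states $\varphi_1,\varphi_2$ of $\Od$ there is an
$\alpha\in\Aut(\Od)$ with $\varphi_1=\varphi_2\circ\alpha$. If both states are
gauge-invariant, $\alpha$ can be chosen to commute with $\tau$.
\end{corollary}

The first assertion contains the theorem of Bratteli and Kishimoto. With a
Cuntz state as $\varphi_1$, it also contains their second main result
\cite[Proposition~8]{BK00}.

Theorem~\ref{main} itself is known. Futamura, Kataoka and Kishimoto
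\cite{FKK01} proved homogeneity for a class of algebras including $\Od$,
Kishimoto and Sakai \cite{KS01} for nuclear algebras, and Kishimoto, Ozawa and
Sakai \cite{KOS03} in general; see also \cite[\S5.6]{Far19}. (These papers also
treat non-unital and non-simple algebras and asymptotically inner
automorphisms, which we leave aside.) The proof in \cite{KOS03} has three
stages. First, an approximate diagonal is obtained from Haagerup's work on
amenability \cite{Haa83}. Second, it is used to build almost central unitaries
that carry a vector state to weak*-close ones. This takes a perturbation lemma
for families of vectors with nearly equal Gram matrices, and a detour through
a third family orthogonal to both. Third, a back-and-forth argument from
\cite{FKK01} produces the automorphism.

Our proof needs no approximate diagonal, no Gram matrix estimates and no
detour, nor any structure of $\Od$ such as nuclearity or pure infiniteness.
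All of these are replaced by Lemma~\ref{key}. The point is that vector states
which agree in the limit agree exactly in an ultrapower of the representation.
There the two vectors are exchanged by a reflection that commutes with $A$, and
the Hahn--Banach theorem turns this reflection into almost central elements of
$A$.

The use of convexity to pass from weak to norm estimates goes back to Day
\cite{Day57}, and is familiar from quasicentral approximate units
\cite{Arv77,AP77}. Irreducibility of ultrapower representations is
\cite[Lemma~1.2]{Far17}, and Farah's study of relative commutants in that paper
is close in method to Lemma~\ref{key}. What is offered here is the application
of these ideas to homogeneity. The remaining steps follow earlier work: the
statement of Lemma~\ref{local} and the use of $e^{i\pi h}$ in its proof come
from \cite[Lemma~2.2 and \S3]{KOS03}, and the proof of Theorem~\ref{main} is
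the back-and-forth argument of \cite[Theorem~2.5]{FKK01}, written with a
complete metric.

We quote three textbook facts. Algebras and representations are unital
throughout, and $\omega_\xi(a)=\langle a\xi,\xi\rangle$ denotes the state
given by a unit vector $\xi$.
\begin{itemize}
\item[(a)] If a C*-algebra acts irreducibly on $\cH$, every self-adjoint
operator on a finite-dimensional subspace of $\cH$ is the restriction of a
self-adjoint element of the algebra (Kadison's transitivity theorem,
\cite[Theorem~5.4.3]{KR86}).
\item[(b)] If a C*-algebra acts faithfully on $\cH$, each of its pure states is
a weak* limit of states $\omega_\eta$ with $\eta\in\cH$ \cite[3.4.1]{Dix77}.
\item[(c)] If $\rho$ is a representation of a C*-algebra $B$, there is a
central projection $e\in B^{**}$ such that the normal extension of $\rho$ maps
$eB^{**}$ isomorphically onto $\rho(B)''$ \cite[Theorem~10.1.12]{KR86}.
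\end{itemize}

\section{Transitivity of the automorphism group on the pure states}

This section contains the whole proof of the main theorem. We begin by putting
(a) into the well-known form in which it will be used.

\begin{lemma}\label{kadison}
Let a C*-algebra $A$ act irreducibly on $\cH$, and let $\xi,\eta\in\cH$ be unit
vectors. There is a unitary $v\in A$ with $v\xi=\eta$ and
$\|v-1\|\le\|\xi-\eta\|$.
\end{lemma}

\begin{proof}
We may assume $\dim\cH\ge2$. On a two-dimensional subspace containing $\xi$ and
$\eta$, some unitary of determinant one maps $\xi$ to $\eta$. Write it as
$e^{ik}$, where $k=k^*$ has eigenvalues $\pm\theta$ with $0\le\theta\le\pi$.
Then $\|\xi-\eta\|=|e^{i\theta}-1|$. Extend $k$ to $h=h^*\in A$ by (a),
truncate $h$ to $[-\theta,\theta]$ by functional calculus, and put $v=e^{ih}$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let a C*-algebra $A$ act irreducibly on $\cH$. Let $\xi,\eta_1,\eta_2,\ldots$
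be unit vectors such that $\omega_{\eta_n}\to\omega_\xi$ weak* and each
$\langle\eta_n,\xi\rangle$ is real. For every finite $F\subset A$ and
$\varepsilon>0$ there are an index $n$ and a self-adjoint $h\in A$ with
\begin{equation}\label{h}
\|[h,a]\|<\varepsilon\quad(a\in F),\qquad
\|h(\xi+\eta_n)\|<\varepsilon,\qquad
\|(h-1)(\xi-\eta_n)\|<\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Fix a free ultrafilter $\cU$ on $\N$. Let $\cK$ be the ultrapower of $\cH$,
that is, the Hilbert space of bounded sequences in $\cH$ with inner product
$\lim_{\cU}\langle\zeta_n,\zeta_n'\rangle$, modulo null vectors. Let $\rho$ be
the termwise representation of $B=\ell^\infty(\N,A)$ on $\cK$, and regard $A$
as the constant sequences in $B$. Every unit vector of $\cK$ is represented by
a sequence of unit vectors. So Lemma~\ref{kadison}, applied in each term, shows
that the unitaries of $B$ act transitively on the unit sphere of $\cK$. Hence
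$\rho$ is irreducible.

Define $J,V\colon\cH=A\xi\to\cK$ by
$$
J(a\xi)=(a\xi)_n,\qquad V(a\xi)=(a\eta_n)_n.
$$
Since $\|a\eta_n\|\to\|a\xi\|$, both maps are well-defined isometries, and both
intertwine the actions of $A$. By Schur's lemma $J^*V$ is a scalar. It equals
$\lim_{\cU}\langle\eta_n,\xi\rangle$, which is real, and therefore
$$
(J+V)^*(J-V)=V^*J-J^*V=0.
$$
Let $R$ be the projection onto the closure of $(J-V)\cH$. It commutes with
$\rho(A)$, and the vectors $\zeta_\pm=(J\pm V)\xi=(\xi\pm\eta_n)_n$ satisfy
$R\zeta_+=0$ and $R\zeta_-=\zeta_-$.

As $\rho$ is irreducible, $R\in\rho(B)''$. Let $r\in eB^{**}$ be the projection
corresponding to $R$ under (c). For $a\in A$, the element $[r,a]$ of $eB^{**}$
corresponds to $[R,\rho(a)]=0$, so $[r,a]=0$. Now consider the convex set
$$
C=\Big\{\big(([b,a])_{a\in F},\ \rho(b)\zeta_+,\ (\rho(b)-1)\zeta_-\big):
b=b^*\in B\Big\}
$$
in the Banach space $B^F\oplus\cK\oplus\cK$. Let $b$ run through a net of
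self-adjoint elements of $B$ converging weak* to $r$. The corresponding points
of $C$ converge weakly to $0$, because the weak* topology of $B^{**}$ restricts
to the weak topology of $B$. By the Hahn--Banach theorem, $0$ lies in the norm
closure of $C$. Choose $b=(h_n)_n$ for which every component has norm less than
$\varepsilon$. Then $h=h_n$ satisfies \eqref{h} for all $n$ in some member of
$\cU$.
\end{proof}

From now on $A$ is simple and separable. Give $\Aut(A)$ and its subgroup
$\Inn(A)$ of inner automorphisms the topology of pointwise norm convergence.
For $\varphi\in P(A)$, Lemma~\ref{kadison} identifies the orbit
$\varphi\circ\Inn(A)$ with the set of vector states of the GNS representation
of $\varphi$. This representation is faithful, so by (b) every orbit is dense
in $P(A)$. Exponentiating the element $h$ gives a local form of this density.

\begin{lemma}\label{local}
If $\varphi\in P(A)$ and $W$ is a neighborhood of the identity in $\Inn(A)$,
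then the closure of $\varphi\circ W$ in $P(A)$ is a neighborhood of $\varphi$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ and a finite set $F$ of contractions in $A$ such that
$\Ad u^*\in W$ for every unitary $u$ with $\|[u,a]\|<3\pi\varepsilon$,
$a\in F$. Let $A$ act on the GNS space of $\varphi=\omega_\xi$.

Suppose the assertion fails, so that $\varphi$ is in the closure of the open
set $P(A)\setminus\overline{\varphi\circ W}$. Since $P(A)$ is metrizable and
the vector states are dense, there are unit vectors $\eta_n$ with
$\omega_{\eta_n}\to\varphi$ and $\omega_{\eta_n}\notin\varphi\circ W$. Adjust
their phases to make $\langle\eta_n,\xi\rangle$ real. Take $n$ and $h$ from
Lemma~\ref{key}, and put $w=e^{i\pi h}$. Then
$\|[w,a]\|\le\pi\|[h,a]\|<\pi\varepsilon$ for $a\in F$. The inequalities
$|e^{i\pi t}-1|\le\pi|t|$ and $|e^{i\pi t}+1|\le\pi|t-1|$ give
$$
\|w\xi-\eta_n\|
=\tfrac12\|(w-1)(\xi+\eta_n)+(w+1)(\xi-\eta_n)\|<\pi\varepsilon.
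$$
By Lemma~\ref{kadison} there is a unitary $v\in A$ with $vw\xi=\eta_n$ and
$\|v-1\|<\pi\varepsilon$. The unitary $u=vw$ satisfies
$\|[u,a]\|<3\pi\varepsilon$ for $a\in F$. Hence
$\omega_{\eta_n}=\varphi\circ\Ad u^*\in\varphi\circ W$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a unital simple separable C*-algebra, for instance $\Od$. For any
$\varphi_1,\varphi_2\in P(A)$ there is an automorphism $\alpha$ in the closure
of $\Inn(A)$ with $\varphi_1=\varphi_2\circ\alpha$.
\end{theorem}

\begin{proof}
Let $(x_k)_{k\ge1}$ be dense in the unit ball of $A$. The topology of $\Aut(A)$
is given by the usual metric
$$
\dist(\beta,\gamma)=\sum_k2^{-k}\big(\|\beta(x_k)-\gamma(x_k)\|
+\|\beta^{-1}(x_k)-\gamma^{-1}(x_k)\|\big).
$$
It is complete, since a Cauchy sequence and its sequence of inverses converge
pointwise to mutually inverse maps. For $\beta\in\Inn(A)$, let $N_i(\beta,n)$
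be the closure in $P(A)$ of
$$
\{\varphi_i\circ\gamma:\gamma\in\Inn(A),\ \dist(\gamma,\beta)<2^{-n}\}.
$$
By Lemma~\ref{local}, applied to $\varphi_i\circ\beta$, this is a neighborhood
of $\varphi_i\circ\beta$.

We choose $\alpha_n,\beta_n\in\Inn(A)$ inductively so that
\begin{equation}\label{step}
\varphi_2\circ\beta_n\in N_1(\alpha_n,n).
\end{equation}
Let $\alpha_1$ be the identity; then $\beta_1$ exists because the orbit of
$\varphi_2$ is dense. Assume \eqref{step}. Since $N_2(\beta_n,n)$ is a
neighborhood of $\varphi_2\circ\beta_n$, there is an $\alpha_{n+1}$ with
$$
\dist(\alpha_{n+1},\alpha_n)<2^{-n},\qquad
\varphi_1\circ\alpha_{n+1}\in N_2(\beta_n,n).
$$
Since $N_1(\alpha_{n+1},n+1)$ is a neighborhood of
$\varphi_1\circ\alpha_{n+1}$, there is in turn a $\beta_{n+1}$ with
$$
\dist(\beta_{n+1},\beta_n)<2^{-n},\qquad
\varphi_2\circ\beta_{n+1}\in N_1(\alpha_{n+1},n+1).
$$

The two sequences are Cauchy, and so converge to automorphisms $\alpha_\infty$
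and $\beta_\infty$. By \eqref{step} we have
$|\varphi_2(\beta_n(x_k))-\varphi_1(\alpha_n(x_k))|\le2^{k-n}$ for all $k$ and
$n$. Thus $\varphi_1\circ\alpha_\infty=\varphi_2\circ\beta_\infty$, and we take
$\alpha=\beta_\infty\circ\alpha_\infty^{-1}=\lim_n\beta_n\circ\alpha_n^{-1}$.
\end{proof}

\section{Conjugacy by automorphisms commuting with the gauge action}

Under an additional disjointness hypothesis, \cite[Lemma~5]{BK00} provides an
automorphism that commutes with $\tau$. Since the conditions \eqref{h} are
convex in $h$, averaging gives the same conclusion without that hypothesis.
Equivariant results of this kind for finite groups can be found in
\cite{Oga19} and \cite[\S4.1]{MS26}.

\begin{proposition}\label{gauge}
Let $G\subset\Aut(\Od)$ be the group of all $\Ad u$ with $u$ a unitary of
$\UHF_d$. If $\varphi_1,\varphi_2$ are gauge-invariant pure states of $\Od$,
then $\varphi_1=\varphi_2\circ\alpha$ for some automorphism $\alpha$ in the
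closure of $G$. Every such $\alpha$ commutes with $\tau$.
\end{proposition}

\begin{proof}
The elements of $G$, and hence their limits, commute with $\tau$. In particular
$G$ acts on the set $P^\tau$ of gauge-invariant pure states. The proof of
Theorem~\ref{main} used only the density of orbits and Lemma~\ref{local}, so it
is enough to check these two facts with $G$ and $P^\tau$ in place of $\Inn(A)$
and $P(A)$.

Let $\Od$ act on the GNS space of $\varphi=\omega_\xi\in P^\tau$, and define
unitaries $U_z$ by $U_za\xi=\tau_z(a)\xi$. With $dz$ the normalized Haar
measure, $Q=\int U_z\,dz$ is the projection onto the space $\cH_0$ of
$U$-invariant vectors, and $E=\int\tau_z\,dz$ is the conditional expectation
onto $\UHF_d$. Since $QaQ=E(a)Q$ for $a\in\Od$, the algebra $\UHF_d$ acts
irreducibly on $\cH_0$. It acts faithfully because it is simple. In particular
$\varphi$, and likewise every $\psi\in P^\tau$, restricts to a pure state of
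$\UHF_d$. As $\psi=\psi\circ E$, fact (b) for $\UHF_d$ shows that the states
$\omega_\eta$ with $\eta\in\cH_0$ are dense in $P^\tau$. By Lemma~\ref{kadison}
for $\UHF_d$, they form the orbit $\varphi\circ G$.

In the proof of Lemma~\ref{local} we may therefore take $\eta_n\in\cH_0$. We
may also take $F=\{s_1,\ldots,s_d\}$, since these elements generate $\Od$.
Replacing $h$ by $\tau_z(h)=U_zhU_z^*$ changes none of the norms in \eqref{h},
because $U_z$ fixes $\xi$ and $\eta_n$ and
$[\tau_z(h),s_i]=\bar z\,\tau_z([h,s_i])$. Hence $E(h)$ satisfies \eqref{h} as
well, and we may assume $h\in\UHF_d$. Then $w\in\UHF_d$ and $w\xi\in\cH_0$, so
Lemma~\ref{kadison} supplies $v$ in $\UHF_d$. Thus $\Ad u^*\in G$, and the
proof of Lemma~\ref{local} ends as before.
\end{proof}

\end{document}
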